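# Collective Casimir–Polder energy of a Bose–Einstein condensate to all orders in the atom–field coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the non-additive part of the Casimir–Polder energy of a trapped Bose gas near a plane surface. The atoms are linearly polarizable, have a hard core, and move adiabatically. Multiple scattering of photons is kept to all orders, with retardation. For any atom number, the energy, the force and the force gradient lie between two sums of single-atom terms. For the exact interacting ground state in the Gross–Pitaevskii limit, we derive the leading collective energy. It is quadratic in the density and consists of a shape-dependent dipolar term, a double reflection at the surface, and a contact term that sums all recurrent scattering between colliding atoms. No single-mode approximation or factorization of correlation functions is assumed. The collective energy can have either sign.

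## 1 Introduction

A surface changes the electromagnetic fluctuations seen by a nearby atom and thereby attracts it [1,2]. Trapped condensates are sensitive probes of this Casimir–Polder force. The measurements [3] are analysed by averaging the single-atom potential over the density of the cloud [4]. Dispersion forces are not additive, however, so this procedure needs a justification from many-body theory.

Schiefele and Henkel [5] developed such a theory to second order in the dipole coupling. For a condensate described by a single mode, they found an energy proportional to the atom number $N$, with small corrections from recoil and from collisional shifts of the transition frequency. They left two extensions open: higher orders, where they expected a nonlinear dependence on $N$, and correlations beyond the condensate mode.

Several parts of this problem have been treated separately. The fourth-order potential of two fixed atoms is known near a mirror [6,7] and near general bodies [8]. Lifshitz theory and its Born expansion [9] include non-additivity once a permittivity is given. Local-field and recurrent-scattering corrections to the refractive index of a Bose gas were obtained by truncating a hierarchy of correlation functions [10,11]. More recent work concerns collectively excited emitters [12], atomic arrays [13], dilute oscillator media [14], and bounds on the force on a single dipole [15].

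These results do not determine the collective energy of an interacting condensate. The surface-induced pair potential grows as $r^{-3}$ at short distance. Its average over uncorrelated atoms is only conditionally convergent, so every scale between the atomic diameter and the cloud size can contribute. Moreover, close pairs contribute to the $N^2$ term at every order in the coupling. One therefore has to control both the full scattering series and the correlations of the true ground state.

We do this here for linearly polarizable atoms with a repulsive interaction. There are two main results, both new to our knowledge. Eqn. (3.4) bounds the complete scattering series from both sides, for every $N$ and every configuration. Eqn. (5.9) gives the asymptotically exact collective energy of the condensate. The derivation adapts Onsager's smearing argument [16], Dyson's kinetic energy inequality [17] and the Hoffmann-Ostenhof inequality [18]. It also uses the energy theorem of Lieb, Seiringer and Yngvason [19].

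Section 2 defines the model, and section 3 derives the bounds. Section 4 collects the required properties of the ground state, which are proved in the appendices. The collective energy is derived in section 5 and evaluated for small clouds in section 6.

We use Gaussian units with $\hbar=k_B=1$.

## 2 Polarizable atoms and photons near a surface

### 2.1 Green tensors

A non-magnetic medium with permittivity $\varepsilon(i\xi)\ge1$ fills the half-space $z<0$. At imaginary frequency $i\xi$, with $u=\xi/c$, a polarization $\mathbf P$ produces the field $G\mathbf P$, where

$$
G=-4\pi u^2\,(\nabla\times\nabla\times{}+u^2\varepsilon)^{-1}\le0 . \tag{2.1}
$$

The perfect mirror and the static case are understood as limits. Above the surface, $G=G^0+G^R$. The free part has the Fourier transform $-4\pi(\mathbf{qq}+u^2)/(q^2+u^2)$, so $G^0\ge-4\pi$. For $r\ne0$,

$$
G^0(\mathbf r)=\frac{e^{-ur}}{r^3}\,[A_3(ur)\,\hat{\mathbf r}\hat{\mathbf r}-A_1(ur)],\qquad A_j(x)=j+jx+x^2 . \tag{2.2}
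$$

With $x=ur$, its eigenvalues are $2(1+x)e^{-x}/r^3$ and $-A_1(x)e^{-x}/r^3$. Hence

$$
\|G^0\|\le \frac2{r^3},\qquad \|G^0-S\|\le\frac{u^2}{r},\qquad S(\mathbf r)=\frac{3\hat{\mathbf r}\hat{\mathbf r}-1}{r^3}. \tag{2.3}
$$

Writing $\mathbf r=(\mathbf x,z)$ and $\kappa=\sqrt{k^2+u^2}$, the reflected part is [2]

$$
G^R(\mathbf r,\mathbf r')=\int\frac{d^2k}{2\pi\kappa}\,e^{i\mathbf k\cdot(\mathbf x-\mathbf x')-\kappa(z+z')}\left[-r_su^2\,\mathbf e_s\mathbf e_s+r_p\,\mathbf e_p\mathbf e_p^\dagger\right], \tag{2.4}
$$

where $\mathbf e_s=\hat{\mathbf k}\times\hat{\mathbf z}$ and $\mathbf e_p=k\hat{\mathbf z}-i\kappa\hat{\mathbf k}$. The Fresnel coefficients obey $-1\le r_s\le0\le r_p\le1$. Each plane wave therefore contributes a positive kernel to $G^R$.

### 2.2 Energy at fixed atomic positions

The atoms are isotropic oscillators with polarizability $0\le\alpha(i\xi)\le\alpha_0$. Their centres stay at least a distance $a$ from each other and $a/2$ from the surface. We require

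$$
\theta=16\,\alpha_0/a^3<1 . \tag{2.5}
$$

Define real symmetric $3N\times3N$ matrices by the blocks

$$
K_{ij}=G^0(\mathbf r_i-\mathbf r_j)\quad(i\ne j),\qquad K_{ii}=0,\qquad R_{ij}=G^R(\mathbf r_i,\mathbf r_j).
$$

The free-space self-interaction is absorbed in $\alpha$. For oscillators, the connected diagrams are rings and sum to a determinant [20]. The part of the energy due to the surface is

$$
W=\int_\xi\ln\frac{\det[1-\alpha(K+R)]}{\det[1-\alpha K]}
=-\int_\xi\alpha\int_0^1d\lambda\;\mathrm{Tr}\,[R\,(1-Y)^{-1}],\qquad Y=\alpha(K+\lambda R). \tag{2.6}
$$

Here $\int_\xi$ means $\int_0^\infty d\xi/2\pi$. At a field temperature $T_F>0$, it means $T_F$ times the sum over $\xi=2\pi jT_F$, $j\ge0$, with half weight for $j=0$. In that case $W$ is a free energy. We write Tr for the full trace and tr for the Cartesian one.

The term linear in $\alpha$ is a sum of Casimir–Polder potentials,

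$$
U(z)=-\int_\xi\alpha\,\mathrm{tr}\,G^R(\mathbf r,\mathbf r). \tag{2.7}
$$

We call the remainder $W_c=W-\sum_iU(z_i)$ the collective potential.

In the adiabatic approximation, $W$ acts as a potential for the atomic motion. As in [5], the free-space interaction between atoms is represented by a separate model potential.

## 3 Energy shift to all orders

### 3.1 Spectrum of the coupling matrix

Estimating the rings in eqn. (2.6) by absolute values produces logarithms of the system size. We avoid these by replacing the point dipoles with extended ones, following Onsager's idea for electrostatics [16].

Let $t_i$ be the distance from atom $i$ to its nearest neighbour, and put $b_i=\min(t_i/2,z_i)$. The open balls of radius $b_i$ around the atoms are disjoint and lie in vacuum.

Away from its source, each component of the Green tensor solves $(\Delta-u^2)F=0$. The average of such a function over ball $i$ is $I_iF(\mathbf r_i)$, with

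$$
I_i=\frac{3(x\cosh x-\sinh x)}{x^3}\ge1+\frac{x^2}{10},\qquad x=ub_i .
$$

Given dipoles $\mu=(\boldsymbol\mu_1,\dots,\boldsymbol\mu_N)$, let $\mathbf P$ be uniform in ball $i$, with total moment $\boldsymbol\mu_i/I_i$. The mean-value property gives

$$
\langle\mathbf P,G^R\mathbf P\rangle=\mu\cdot R\mu,\qquad
\langle\mathbf P,G^0\mathbf P\rangle=\mu\cdot K\mu-\sum_i\frac{1+2y_i}{b_i^3I_i^2}\,|\boldsymbol\mu_i|^2 . \tag{3.1}
$$

The self-terms follow from the angular average of $G^0$ in Fourier space, which is $-\frac{4\pi}3[1+2u^2/(q^2+u^2)]$. Thus $y_i$ is the expectation value of $u^2/(u^2-\Delta)$ in the normalized characteristic function of ball $i$.

Clearly $0\le y_i\le1$. Dropping $u^2$ in the denominator and using the Coulomb energy of a uniform ball gives $y_i\le2x^2/5$. Therefore $I_i^2\ge1+y_i/2$, and

$$
1+2y_i\le2I_i^2 . \tag{3.2}
$$

The inequality $G\le0$ now bounds $K+R$ from above. The inequality $G^0\ge-4\pi$ bounds $K$ from below, because $4\pi\|\mathbf P\|^2=\sum_i3|\boldsymbol\mu_i|^2/(b_i^3I_i^2)$. Together with $R\ge0$, we find

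$$
-Q\le K\le K+R\le Q,\qquad Q=\mathrm{diag}\,(2/b_i^3), \tag{3.3}
$$

at every frequency. In particular, $\|Y\|\le\theta$ for all $N$. The series in powers of $\alpha$ converges, and its term of order $\alpha^{j+1}$ is at most $\theta^j\sum_i|U(z_i)|$ in magnitude.

### 3.2 Energy, force and force gradient

Let $\partial_d$ denote a rigid displacement of all atoms away from the surface. Put $W_m=(-1)^{m+1}\partial_d^mW$ for $m=0,1,2$. By eqn. (2.4), $R=\int dR(\kappa)$ with $dR(\kappa)\ge0$, and

$$
R_m=(-\partial_d)^mR=\int(2\kappa)^m\,dR(\kappa)\ge0 .
$$

With $\mathcal T=\alpha[1-\alpha(K+R)]^{-1}$, differentiation of eqn. (2.6) gives

$$
W_1=\int_\xi\mathrm{Tr}\,\mathcal TR_1,\qquad
W_2=\int_\xi\mathrm{Tr}\,[\mathcal TR_2+\mathcal TR_1\mathcal TR_1].
$$

Inversion reverses the order of positive matrices. Hence $(1-Y)^{-1}$ lies between the diagonal matrices $(1\pm\alpha_0Q)^{-1}$. Taking traces against $R$ and $R_1$ bounds $W_0$ and $W_1$.

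For $W_2$, note that the weight $\mathrm{Tr}[\mathcal T\,dR(\kappa)\,\mathcal T\,dR(\kappa')]$ is non-negative and symmetric. Since $2\kappa\kappa'\le\kappa^2+\kappa'^2$,

$$
0\le\mathrm{Tr}\,\mathcal TR_1\mathcal TR_1\le\mathrm{Tr}\,\mathcal TR\mathcal TR_2 .
$$

Eqn. (3.3) implies $K+2R\le3Q$. If $3\theta<1$, it follows that

$$
\mathcal T+\mathcal TR\mathcal T\le\alpha[1-\alpha(K+2R)]^{-1}\le\alpha(1-3\alpha_0Q)^{-1}.
$$

Collecting these estimates, we obtain

$$
\boxed{\;\sum_i\frac{|U^{(m)}(z_i)|}{1+\theta_i}\;\le\;W_m\;\le\;\sum_i\frac{|U^{(m)}(z_i)|}{1-c_m\theta_i},\qquad\theta_i=\frac{2\alpha_0}{b_i^3}\le\theta\;} \tag{3.4}
$$

where $U^{(m)}$ is the $m$th derivative, $c_0=c_1=1$ and $c_2=3$. The upper bound for $m=2$ requires $3\theta<1$.

The total force is therefore always attractive. Although the dipolar coupling has long range, the deviation from additivity is controlled by each atom's distance to its nearest neighbour and to the surface.

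### 3.3 Average over the atomic motion

Dyson's argument [17] relates $t_i$ to the kinetic energy. Fix all atoms except $i$, and divide space into their Voronoi cells. The wave function $\Psi$, extended by zero outside the trap, vanishes at distance $a$ from the centre of each cell. Along a ray from that centre, the Cauchy–Schwarz inequality gives

$$
|\Psi(t)|^2\le a^{-1}\int_a^tr^2|\partial_r\Psi|^2\,dr .
$$

We integrate with $dt/t$ up to a radius $\ell\ge a$, or to the cell boundary if that comes first. Summing over rays and cells yields

$$
t_i^{-3}\,\Theta(\ell-t_i)\le\frac{\ln(\ell/a)}{a}\,(-\Delta_i). \tag{3.5}
$$

Consider any state, pure or mixed, with density $n$ supported in $z\ge z_0$ and kinetic energy $E_{\rm kin}$ per atom. Define $n_*=ME_{\rm kin}/(2\pi a)$, where $M$ is the atomic mass. For the ground state of a dilute uniform gas of hard spheres, $n_*$ equals the density to leading order [17].

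If $4\pi n_*a^3<3$, we may choose $\ell^{-3}=4\pi n_*/3$. Using $\theta_i\le16\alpha_0/t_i^3+2\alpha_0/z_0^3$ in eqn. (3.4), we get

$$
\frac{\left|\langle W\rangle-\int nU\right|}{N|U(z_0)|}\le\frac{1}{1-\theta}\left[\frac{64\pi}3\,n_*\alpha_0\left(1+\ln\frac3{4\pi n_*a^3}\right)+\frac{2\alpha_0}{z_0^3}\right]. \tag{3.6}
$$

This bound needs no assumption on condensation or temperature.

As an example, model rubidium by hard spheres with $a=5.3$ nm and $\alpha_0=4.7\times10^{-23}\,{\rm cm}^3$. Then $\theta\approx5\times10^{-3}$. For $n_*=10^{14}\,{\rm cm}^{-3}$ and $z_0\ge1\,\mu$m, the right-hand side is below $4\times10^{-6}$.

### 3.4 Recoil

The adiabatic approximation can be checked at the order considered in [5]. Take $T_F=0$, and suppose that the trap and the interatomic potential do not depend on the internal state. Let $\Psi$ be the real ground state of the motional Hamiltonian $H_A$, with energy $E_A$.

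Eqn. (2.4) is a positive superposition of kernels $\mathbf F(\mathbf r)\mathbf F^\dagger(\mathbf r')$. Each contributes

$$
-N\int_\xi\langle\mathbf F(\mathbf r_1)\Psi|\,\hat\alpha\,|\mathbf F(\mathbf r_1)\Psi\rangle
$$

to the second-order shift. The operator $\hat\alpha$ arises from the sum over intermediate motional states. It is obtained from $\alpha$ by replacing $\omega_e$ with $\omega_e+H_A-E_A$ in each resonance term $\omega_e/(\omega_e^2+\xi^2)$.

Differentiating such a term gives $|\hat\alpha-\alpha|\le\alpha\,(H_A-E_A)/\omega_{eg}$, where $\omega_{eg}$ is the lowest transition frequency. The $f$-sum rule gives

$$
\langle\mathbf F\Psi|H_A-E_A|\mathbf F\Psi\rangle=\frac{k^2+\kappa^2}{2M}\langle|\mathbf F|^2\rangle\le\frac{(2\kappa)^2}{4M}\langle|\mathbf F|^2\rangle .
$$

The second-order shift $E^{(2)}$, including recoil, therefore satisfies

$$
\Big|E^{(2)}-\int nU\Big|\le\frac1{4M\omega_{eg}}\int n\,|U''| . \tag{3.7}
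$$

This bound does not grow when the cloud shrinks. The delocalization correction of [5] has no counterpart here, because it belongs to a model in which the excited atom is not trapped.

## 4 Correlations in the interacting condensate

We now confine the atoms to a bounded, connected region $\Omega$ with smooth hard walls, lying in $z\ge z_0>0$. Its diameter is our unit of length. The Hamiltonians to be compared are

$$
H_\tau=\frac1{2M}\Big[\sum_i\big(-\Delta_i+V(\mathbf r_i)\big)+\sum_{i<j}v_a(r_{ij})\Big]+\sum_iU(z_i)+\tau W_c,\qquad\tau=0,1, \tag{4.1}
$$

with ground state energies $E_\tau$. The additive theory is $H_0$, and the full theory is $H_1$.

The trap potential $V$ is continuous up to the walls. The pair potential is $v_a(r)=a^{-2}v(r/a)$. The function $v(s)$ is infinite for $s<1$. For $s>1$ it is non-negative, bounded and of finite range.

We take the Gross–Pitaevskii limit

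$$
N\to\infty,\qquad\gamma=Na\ \text{fixed},\qquad\eta(\xi)=\alpha(i\xi)/a^3\ \text{fixed}. \tag{4.2}
$$

The surface, $T_F$, $\Omega$, $V$ and $v$ are also fixed. Since $\eta$ does not tend to zero, no order of the scattering series may be dropped.

We allow $Ma^3$ to tend to any finite limit. The limit zero covers a fixed mass. A positive limit keeps $U$ comparable to the trap energy, so that the surface deforms the cloud. In both cases $V_N=V+2MU$ converges uniformly to a potential $V_\infty$.

Let $f$ be the zero-energy scattering solution, $(-2\Delta+v)f=0$, normalized to $f(s)=1-\bar a/s$ at large $s$. Let $\phi\ge0$ be the normalized minimizer of

$$
\int_\Omega\big(|\nabla\phi|^2+V_\infty\phi^2+4\pi\gamma\bar a\,\phi^4\big) \tag{4.3}
$$

that vanishes on the walls. It is unique, and it is Lipschitz continuous when extended by zero.

Let $\Psi\ge0$ be a normalized bosonic ground state of either $H_0$ or $H_1$. Its $m$-particle probability densities are denoted by $\rho_m$. The letter $C$ stands for constants independent of $N$. We prove the following four properties in appendices A and B.

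**(a)** The densities are bounded: $\rho_m\le C$ for $m\le4$.

**(b)** Nearby pairs carry little kinetic energy:

$$
\int_{r_{12}\le\ell}|\nabla_1\Psi|^2\le C\,(N^{-1}+\ell^2).
$$

**(c)** On the scale of the trap, $\rho_2\to\phi^2(\mathbf r_1)\phi^2(\mathbf r_2)$ in $L^1$.

**(d)** On the scale of the core, for every fixed $\Lambda$,

$$
\rho_2\big(\mathbf X+\tfrac a2\mathbf s,\mathbf X-\tfrac a2\mathbf s\big)\to\phi^4(\mathbf X)f^2(s)\quad\text{in }L^1(\mathbb R^3\times\{s\le\Lambda\}).
$$

The variational principle gives

$$
\langle W_c\rangle_{\tau=1}\le E_1-E_0\le\langle W_c\rangle_{\tau=0}. \tag{4.4}
$$

It is thus sufficient to calculate the leading term of $\langle W_c\rangle$ from (a)–(d).

## 5 Collective energy shift of the condensate

### 5.1 Reduction to pairs

For $z,z'\ge z_0$, eqn. (2.4) shows that $G^R$ and its first spatial derivatives are bounded by $Cg(\xi)$, where $g(\xi)=e^{-uz_0}$. This factor makes all frequency integrals below converge uniformly.

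Label the pairs of atoms by $p=\{i,j\}$, and put $q_p=(a/r_{ij})^3\le1$. Split $Y=D+Y'$ with $Y'=\sum_pY_p$. Here $D$ contains the diagonal blocks, and $Y_p$ contains the blocks $ij$ and $ji$. For large $N$, eqns. (2.3) and (3.3) give

$$
\|D\|\le Ca^3,\qquad\|Y_p\|\le\min(Cq_p,\tfrac12),\qquad\|Y'\|\le\theta+Ca^3<1 .
$$

Replacing $Y$ by $Y'$ changes the trace in eqn. (2.6) by at most $Ca^3\,\mathrm{Tr}R\le CgNa^3$. We then use the identity

$$
\mathrm{Tr}\,R(1-Y')^{-1}=\mathrm{Tr}R+\sum_p\mathrm{Tr}\,RY_p+\sum_{p,p'}\mathrm{Tr}\,RY_p(1-Y')^{-1}Y_{p'} . \tag{5.1}
$$

Each term of the double sum involves only a $6\times6$ block of $R$. It is therefore bounded by $Cgq_pq_{p'}$. In the terms with $p=p'$, we replace $(1-Y')^{-1}$ by $(1-Y_p)^{-1}$. By the resolvent identity, the error is at most $Cgq_p^2\sum_{p'\ne p}q_{p'}$. Hence

$$
\Big|W_c-\sum_p(w_p^{(4)}+w_p^{\rm rec})\Big|\le Ca^3\Big[Na^3+\sum_{p\ne p'}q_pq_{p'}\Big]. \tag{5.2}
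$$

The first pair potential is

$$
w^{(4)}_{12}=-\int_\xi\alpha^2\,\mathrm{tr}\big\{[2G^0(\mathbf r_1-\mathbf r_2)+G^R(\mathbf r_1,\mathbf r_2)]\,G^R(\mathbf r_2,\mathbf r_1)\big\}. \tag{5.3}
$$

This agrees with the surface part of the fourth-order potential in [8], which holds for general isotropic atoms. The second sums the recurrent scattering within a pair,

$$
w_p^{\rm rec}=-\int_\xi\alpha\int_0^1d\lambda\;\mathrm{Tr}\,[RY_p^2(1-Y_p)^{-1}]. \tag{5.4}
$$

By (a), $\langle q_pq_{p'}\rangle\le Ca^6\ln^2a$ for $p\ne p'$, whether or not the pairs share an atom. The mean error in eqn. (5.2) is thus $N^2a^6\,O(N^{-1}\ln^2N)$. It can be neglected on the scale $N^2a^6$ of the pair terms.

### 5.2 Recurrent scattering in close pairs

We use the coordinates $\mathbf X=(\mathbf r_1+\mathbf r_2)/2$ and $\mathbf r=\mathbf r_1-\mathbf r_2=a\mathbf s$. Since $|w^{\rm rec}|\le Ca^3s^{-6}$, property (a) limits the contribution of $s>\Lambda$ to $\langle w^{\rm rec}\rangle$ to $Ca^6\Lambda^{-3}$.

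At fixed $\mathbf s$ and $\xi$, both blocks of $Y_p$ tend to $\eta S(\mathbf s)$. All four blocks of $R$ belonging to the pair tend to $G^R(\mathbf X,\mathbf X)$. The reflected field therefore couples only to the in-phase oscillation of the two dipoles, and

$$
\mathrm{Tr}\,[RY_p^2(1-Y_p)^{-1}]\to2\,\mathrm{tr}\left[G^R(\mathbf X,\mathbf X)\,\frac{(\eta S)^2}{1-\eta S}\right].
$$

The eigenvalues of $S$ are $2/s^3$, $-1/s^3$ and $-1/s^3$. The angular average of the last fraction is therefore $2\eta^2/[(s^3-2\eta)(s^3+\eta)]$ times the unit matrix. We apply (d) and then let $\Lambda\to\infty$. With $n=N\phi^2$, the result is

$$
\sum_p\langle w_p^{\rm rec}\rangle=-\int_\xi\alpha^2\,\mathcal B(\eta)\int n^2\,\mathrm{tr}\,G^R(\mathbf X,\mathbf X)\,d^3X+o(N^2a^6), \tag{5.5}
$$

where

$$
\mathcal B(\eta)=8\pi\eta\int_1^\infty\frac{s^2f^2(s)\,ds}{(s^3-2\eta)(s^3+\eta)} . \tag{5.6}
$$

### 5.3 The dipolar singularity

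By eqn. (2.3) and the smoothness of $G^R$,

$$
a^{-6}w^{(4)}=-2\,\mathrm{tr}\,[S(\mathbf r)\Gamma(\mathbf X)]+O(r^{-2}),\qquad\Gamma(\mathbf X)=\int_\xi\eta^2G^R(\mathbf X,\mathbf X). \tag{5.7}
$$

For $r>\ell_0$, the function $a^{-6}w^{(4)}$ is bounded and independent of $N$, so (c) applies. For $r<\ell_0$, the $O(r^{-2})$ term contributes at most $C\ell_0$, by (a).

It remains to show that the singular term gives nothing in the region $r<\ell_0$. For $r<\Lambda a$, this follows from (d), because $f$ is isotropic and the angular average of $S$ vanishes.

The region $\Lambda a<r<\ell_0$ consists of $O(\ln N)$ shells $\ell<r<\ell'$ with $\ell'\le2\ell$. Bounded densities alone would allow each shell to contribute an amount of order one. An anisotropy of $\Psi$ costs kinetic energy, however, and this gives a better estimate.

On each sphere $r={\rm const}$, we may subtract from $\Psi^2$ its angular mean without changing the integral against $S$. The $L^1$ Poincaré inequality on the sphere then gives

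$$
\Big|\int_{\rm shell}\Psi^2\,\mathrm{tr}[S\Gamma]\Big|\le\frac C{\ell^2}\int_{\rm shell}\Psi\,\big(|\nabla_1\Psi|+|\nabla_2\Psi|\big).
$$

By (a), the shell has probability at most $C\ell^3$. The Cauchy–Schwarz inequality and (b) yield

$$
\Big|\int_{\rm shell}\Psi^2\,\mathrm{tr}[S\Gamma]\Big|\le C\big[(N\ell)^{-1/2}+\ell^{1/2}\big]. \tag{5.8}
$$

For $\ell=2^j\Lambda a$, both terms form geometric series. Their sum is at most $C(\Lambda^{-1/2}+\ell_0^{1/2})$.

We now let $N\to\infty$, followed by $\Lambda\to\infty$ and $\ell_0\to0$. The average of $w^{(4)}$ becomes a principal-value integral, in which a shrinking sphere around $\mathbf r=0$ is excluded. This integral exists because $\phi^2$ is Lipschitz continuous.

### 5.4 Result and comparison with dielectric theory

The calculation applies to both sides of eqn. (4.4). We have thus shown that, in the limit (4.2),

$$
E_1-E_0=E_{\rm coll}+o(N^2a^6),
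$$

with

$$
\boxed{\begin{aligned}
E_{\rm coll}=-\int_\xi\alpha^2\Big\{\;&\mathrm{PV}\!\iint n(\mathbf r)n(\mathbf r')\,\mathrm{tr}\big[G^0(\mathbf r-\mathbf r')G^R(\mathbf r',\mathbf r)\big]\\
&+\frac12\iint n(\mathbf r)n(\mathbf r')\,\mathrm{tr}\big[G^R(\mathbf r,\mathbf r')G^R(\mathbf r',\mathbf r)\big]\\
&+\mathcal B(\alpha/a^3)\int n^2(\mathbf r)\,\mathrm{tr}\,G^R(\mathbf r,\mathbf r)\Big\}.
\end{aligned}} \tag{5.9}
$$

This is the central result of the paper. It expresses the collective energy of the correlated gas through the Gross–Pitaevskii density and the two-body scattering solution.

The first term describes one direct and one reflected photon, and can have either sign. The second describes two reflected photons and is negative. The third is also negative and contains all higher orders in the coupling.

For hard spheres, $f=1-1/s$, and

$$
\mathcal B(\eta)=8\pi\eta\int_1^\infty\frac{(s-1)^2\,ds}{(s^3-2\eta)(s^3+\eta)}=\frac{4\pi}{15}\,\eta+\frac{\pi}{21}\,\eta^2+O(\eta^3). \tag{5.10}
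$$

Two checks are available. First, the weight multiplying $f^2$ in eqn. (5.6) is Silberstein's pair polarizability [21]. Replacing $f^2$ by the classical step function gives $8\pi\eta/3$ at leading order, which is Kirkwood's correction to the Clausius–Mossotti law [22]. The coefficient for the condensate is ten times smaller, because the wave function vanishes at contact.

Second, consider a macroscopic body with susceptibility $\chi(\mathbf r)$. To second order in $\chi$, its interaction with the surface is

$$
-\int_\xi\mathrm{Tr}\big[\chi G^R+\chi G^0\chi G^R+\tfrac12(\chi G^R)^2\big].
$$

Here $G^0$ is the principal value of eqn. (2.2) minus $\frac{4\pi}3\delta(\mathbf r)$. Through order $n^2$, this expression equals $\int nU+E_{\rm coll}$ if

$$
\chi=n\alpha+\Big[\frac{4\pi}3+\mathcal B(\eta)\Big](n\alpha)^2 . \tag{5.11}
$$

The Lorentz local field found in [10,11] thus follows, for this energy, from the exact ground state. Lifshitz theory with the Clausius–Mossotti permittivity reproduces the first two terms of eqn. (5.9) and misses the third.

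## 6 Small condensate in a surface trap

We now expand eqn. (5.9) for a cloud of size $\sigma$ at a distance $d\gg\sigma$. Define

$$
\bar n=\frac1N\int n^2,\qquad L=\frac{\int d^3q\,|\tilde n(\mathbf q)|^2\,q_z^2/q^2}{\int d^3q\,|\tilde n(\mathbf q)|^2},
$$

where $\tilde n$ is the Fourier transform of $n$. For an ellipsoidal cloud, $L$ is the depolarization factor normal to the surface.

The principal value of $S$ has the Fourier transform $4\pi(\frac13-\hat{\mathbf q}\hat{\mathbf q})$. At the trap centre, $G^R=\mathrm{diag}(G_\parallel,G_\parallel,G_\perp)$. Eqn. (5.7) gives the term of order $\sigma^{-3}$,

$$
E_{\rm coll}\simeq-N\bar n\int_\xi\alpha^2\Big[4\pi\big(\tfrac13-L\big)(G_\perp-G_\parallel)+\mathcal B\,(G_\perp+2G_\parallel)\Big]. \tag{6.1}
$$

### 6.1 Thermal regime

For $d\gg c/T_F$, the term $\xi=0$ dominates, and $G_\perp=2G_\parallel$. With $\alpha_0=\alpha(0)$,

$$
\frac{E_{\rm coll}}{NU(d)}\simeq\bar n\alpha_0\Big[\pi\big(\tfrac13-L\big)+\mathcal B(\alpha_0/a^3)\Big]. \tag{6.2}
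$$

This ratio does not depend on the surface material. The first term in the bracket takes the following values.

| Shape of the cloud | $L$ | $\pi(\frac13-L)$ |
|---|---|---|
| Needle normal to the surface | $0$ | $\pi/3$ |
| Sphere | $1/3$ | $0$ |
| Needle parallel to the surface | $1/2$ | $-\pi/6$ |
| Pancake parallel to the surface | $1$ | $-2\pi/3$ |

Since $f\le1-1/s$ and $\eta<1/16$, we have $\mathcal B<0.06$. The collective term therefore weakens the binding of a thin cloud lying parallel to the surface, and strengthens that of an upright needle.

For rubidium at $\bar n=10^{14}\,{\rm cm}^{-3}$, the scale is $\bar n\alpha_0\approx5\times10^{-9}$. The recoil correction of [5] has a relative size of about $3\times10^{-12}$ in a 1 kHz trap. For an anisotropic cloud, the collective correction is larger by about three orders of magnitude.

### 6.2 Retarded regime near a perfect mirror

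Take $T_F=0$ and neglect the dispersion of $\alpha$. With $y=2ud$, one has $G_\perp-G_\parallel=(1+y-y^2)e^{-y}/(2d)^3$. Its integral over $y$ vanishes, so the shape term in eqn. (6.1) drops out.

To find the next order, we use the image construction [6,7],

$$
G^R(\mathbf r_2,\mathbf r_1)=G^0(\mathbf r_2-\bar{\mathbf r}_1)\,\mathrm{diag}(-1,-1,1).
$$

Let $r$ and $\bar r$ be the direct and image distances, with polar angles $\vartheta$ and $\bar\vartheta$. For $x=ur$ and $y=u\bar r$, eqn. (2.2) gives

$$
\begin{aligned}
r^3\bar r^3e^{x+y}\,\mathrm{tr}[G^0G^R]={}&4(1+x)(1+y)-2A_1(x)A_1(y)\\
&+\sin^2\!\vartheta\,A_3(x)(y^2-y-1)+\sin^2\!\bar\vartheta\,A_3(y)(x^2-x-1).
\end{aligned}
$$

We insert $x=yr/\bar r$ and $\sin\bar\vartheta=(r/\bar r)\sin\vartheta$, expand to second order in $r/\bar r$, and integrate over $y$. The result is a repulsive pair potential,

$$
w^{(4)}\simeq\frac{16c\alpha_0^2}{\pi}\,\frac{3+\sin^2\vartheta}{r\,\bar r^6}. \tag{6.3}
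$$

The double reflection is smaller by a factor of order $r/\bar r$.

For the Gaussian profile used in [5], $n\propto\exp(-|\mathbf r-d\hat{\mathbf z}|^2/\sigma^2)$, we discard the exponentially small tail near the surface. The pair averages are $\langle1/r\rangle=\sqrt{2/\pi}/\sigma$ and $\langle\sin^2\vartheta\rangle=2/3$. With $\bar n=N/(2\pi\sigma^2)^{3/2}$ and $U=-3c\alpha_0/(8\pi d^4)$, we find

$$
\frac{E_{\rm coll}}{NU(d)}\simeq\bar n\alpha_0\left[\mathcal B(\alpha_0/a^3)-\frac{44\pi}{9}\,\frac{\sigma^2}{d^2}\right], \tag{6.4}
$$

where each term is given to its leading order in $\sigma/d$.

Fourth-order perturbation theory yields only the second term. For a sufficiently small spherical cloud it therefore gives the wrong sign of the collective energy, which is then dominated by recurrent scattering.

## 7 Summary and outlook

We have extended the theory of a condensate near a surface to all orders in the atom–field coupling and to the exact interacting ground state. The bounds (3.4) and (3.6) quantify the accuracy of the usual density average for any atom number. In the Gross–Pitaevskii limit, the leading correction is the $N^2$ term (5.9). For rubidium at typical densities it is far below the resolution of the experiments [3], which supports their additive analysis.

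These statements hold within the model of eqns. (2.6) and (4.1). The model omits hyperpolarizabilities, electronic overlap and the attractive well of real interatomic potentials. These effects will change the value of $\mathcal B$ for alkali atoms. Corrections to adiabatic motion have been bounded only at second order, in eqn. (3.7). We have not obtained a rate of convergence for the limit (4.2).

A natural next step is the analogue of eqn. (5.9) at nonzero atomic temperature, where Bose bunching changes the pair density. The bounds (3.4) and (3.6) already cover that case.

## Appendix A: Bounds on the ground state

We add a constant to $V$ so that $V_N\ge0$. For $j\le N$, let

$$
h_j=\sum_{i\le j}\big(-\Delta_i+V_N(\mathbf r_i)\big)+\sum_{i<i'\le j}v_a(r_{ii'}),
$$

with lowest eigenvalue $e_j$. This eigenvalue is the same with and without Bose symmetry. We write $2MH_\tau=h_N+\mathcal W$ and call its lowest eigenvalue $e$.

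**Adding an atom.** Following [19], multiply the ground state $\Psi_{j-1}$ of $h_{j-1}$ by $\phi(\mathbf r_j)F(t_j)$. Here $F$ vanishes within the range of $v_a$ and rises linearly to 1 at twice that range. The energy of this trial state exceeds $e_{j-1}$ by

$$
\frac{\int\Psi_{j-1}^2\,\big(|\nabla(\phi F)|^2+V_N\phi^2F^2\big)}{\int\Psi_{j-1}^2\,\phi^2F^2}\le\frac{C+CNa}{1-CNa^3}.
$$

The gradient acts on all coordinates, and the estimate follows by integrating over $\mathbf r_j$ first. Hence $e_j-e_{j-1}\le C$ and $e_N\le CN$.

**Size of the collective potential.** Since $2M|U|\le C$ and $t_i\le1$, eqn. (3.4) and eqn. (3.5) with $\ell=1$ give

$$
\pm\mathcal W\le C\sum_i(a/t_i)^3\le\delta\,h_N,\qquad\delta=Ca^2|\ln a|. \tag{A.1}
$$

As $N\delta\to0$, both $e$ and $\langle\Psi|h_N|\Psi\rangle$ equal $e_N+o(1)$. In particular, $\int|\nabla_1\Psi|^2\le C$.

**Fixing a few atoms.** Fix $\mathbf r_1,\dots,\mathbf r_m$, with $2\le m\le4$. In three dimensions, a point is the nearest neighbour of at most twelve others. Removing the fixed atoms therefore affects at most $13m$ terms of the sum in eqn. (A.1), and each term is at most 1.

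We apply eqn. (3.5) to the remaining atoms and drop their repulsion from the fixed ones. Their energy, including $\mathcal W$, is then at least

$$
(1-\delta)\,e_{N-m}-C\ge e-C' .
$$

Now multiply the Schrödinger equation by $\zeta\Psi$, where $\zeta\ge0$ depends only on the first $m$ positions, and integrate. With $\nabla$ acting on these positions, we obtain

$$
\int\zeta\,\big(|\nabla\Psi|^2+v_a(r_{12})\Psi^2\big)+\int\Psi\,\nabla\zeta\cdot\nabla\Psi\le C\int\zeta\,\rho_m . \tag{A.2}
$$

The function $\zeta$ need not vanish on the walls or cores, since $\Psi$ does.

**Proof of (a).** Put $\psi_m=\sqrt{\rho_m}$, extended by zero to $\mathbb R^{3m}$. By the Cauchy–Schwarz inequality, $|\nabla\psi_m|^2$ is at most the integral of $|\nabla\Psi|^2$ over the other atoms [18].

In eqn. (A.2), take $\zeta=\zeta_0/(\psi_m+\epsilon)$ with a smooth $\zeta_0\ge0$. The gradient terms are then at least

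$$
\int\nabla(\zeta\psi_m)\cdot\nabla\psi_m\ge\int\frac{\psi_m}{\psi_m+\epsilon}\,\nabla\zeta_0\cdot\nabla\psi_m .
$$

Letting $\epsilon\to0$ gives $(-\Delta+\tilde v)\psi_m\le C\psi_m$ in the weak sense, for every bounded $\tilde v$ with $0\le\tilde v\le v_a(r_{12})$.

Evolution in imaginary time preserves positivity. We integrate the inequality over a time $t$ and then let $\tilde v$ increase to $v_a$. This yields

$$
\psi_m\le e^{Ct}e^{-t(-\Delta+v_a(r_{12}))}\psi_m\le e^{Ct}e^{t\Delta}\psi_m . \tag{A.3}
$$

At $t=1$, the right-hand side is bounded, because $\|\psi_m\|_2=1$ and the heat kernel is square integrable. This proves (a).

**Proof of (b).** In eqn. (A.2), take $\zeta=\zeta_0^2$ and absorb the mixed term with the Cauchy–Schwarz inequality. The result is

$$
\int\zeta_0^2\,|\nabla_1\Psi|^2\le C\int\big(\zeta_0^2+|\nabla\zeta_0|^2\big)\rho_m .
$$

It suffices to consider $\ell\le1$. Choose $m=3$. Let $\zeta_0$ equal 1 for $r_{12},r_{13}\le\ell$ and vanish when either distance exceeds $2\ell$, with gradient $O(1/\ell)$. By (a),

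$$
\int_{r_{12},r_{13}\le\ell}|\nabla_1\Psi|^2\le C\ell^4 .
$$

Let $\mathcal N$ be the number of other atoms within $\ell$ of atom 1, and put $J=\int\mathcal N|\nabla_1\Psi|^2$. Using $\mathcal N^2=\mathcal N+\mathcal N(\mathcal N-1)$, we find

$$
J^2\le\int|\nabla_1\Psi|^2\int\mathcal N^2|\nabla_1\Psi|^2\le C\,(J+N^2\ell^4).
$$

Thus $J\le C(1+N\ell^2)$. By symmetry, the integral in (b) is $J/(N-1)$, which proves the claim.

## Appendix B: Limit of the pair density

**Ground state energy.** We use Theorem 1.1 of [19]. It applies to a locally bounded trap potential that tends to infinity at large distance, and to a non-negative radial pair potential of finite range, scaled as in eqn. (4.2). It states that $e_N/N$ converges to the minimum $e_{\rm GP}$ of the Gross–Pitaevskii functional.

The statement extends to our hard walls. For the lower bound, extend $V_\infty$ to a bounded continuous function and replace the walls by the potential $k\,\mathrm{dist}(\mathbf r,\Omega)^2$. Apply the theorem and then let $k\to\infty$. The minimizers are bounded in $H^1$ and compact in $L^2$, and their limits vanish outside $\Omega$. The minima therefore converge to that of eqn. (4.3).

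For the upper bound, use the trial state $\prod_i\phi(\mathbf r_i)\prod_{i<j}f_\Lambda(r_{ij}/a)$, with $f_\Lambda=\min(1,f/f(\Lambda))$ and $\Lambda$ large. Its squared norm is $1-O(N^2a^3)$. The mixed gradient terms in its energy are $O(N^2a^2+N^3a^4)=O(1)$. The other terms, divided by $N$, are asymptotically at most the functional (4.3) with $\bar a$ replaced by $\bar a/(1-\bar a/\Lambda)$. Letting $\Lambda\to\infty$ gives

$$
e_N/N\to e_{\rm GP}. \tag{B.1}
$$

**Proof of (c).** For a smooth function $F$, put $\bar F=N^{-1}\sum_iF(\mathbf r_i)$. Apply eqn. (B.1) to the potential $V_\infty+\beta F$, and let $\beta\to0$ from both sides. Since $\phi$ is unique, the variational principle shows that

$$
\langle\bar F\rangle\to\int F\phi^2
$$

for every sequence of states with $\langle h_N\rangle=e_N+o(N)$.

This applies to $\Psi$. It also applies to the normalized state $(c_F+\bar F)^{1/2}\Psi$, where the constant $c_F$ is chosen so that $c_F+F\ge1$. Indeed, the excess energy of that state under $h_N+\mathcal W$ is at most $\int|\nabla(c_F+\bar F)^{1/2}|^2\Psi^2=O(1/N)$, and eqn. (A.1) transfers the estimate to $h_N$.

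Comparing the two states gives $\langle\bar F^2\rangle\to(\int F\phi^2)^2$. By polarization, $\rho_2$ converges weakly to $\phi^2\otimes\phi^2$.

The functions $\psi_2$ are bounded in $H^1$ and supported in a fixed bounded set, so they are compact in $L^2$. Every limit point is non-negative and has the square $\phi^2\otimes\phi^2$. Thus $\psi_2\to\phi\otimes\phi$ in $L^2$, which implies (c).

**Proof of (d).** We first derive a pointwise upper bound. By eqn. (A.3),

$$
\psi_2\le e^{Ct}\Big[e^{t\Delta}(\phi\otimes\phi)+Ct^{-3/2}\|\psi_2-\phi\otimes\phi\|_2\Big].
$$

Letting $N\to\infty$ and then $t\to0$ shows that $\psi_2\le\phi\otimes\phi+o(1)$ uniformly.

Insert this into the first inequality of eqn. (A.3), now with $t=a$. In the Feynman–Kac representation, the paths move by $O(\sqrt a)$ on average, so $\phi\otimes\phi$ changes by $o(1)$. In the variable $\mathbf s$, the same time interval has length $1/a$. Hence

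$$
\psi_2\big(\mathbf X+\tfrac a2\mathbf s,\mathbf X-\tfrac a2\mathbf s\big)\le\phi^2(\mathbf X)\,\big[e^{-(-2\Delta+v)/a}\,1\big](\mathbf s)+o(1).
$$

The semigroup leaves $f$ invariant. Its action on $1-f$ is bounded by free diffusion and tends to zero, since $0\le1-f\le C/(1+s)$. Therefore

$$
\limsup_{N\to\infty}\rho_2\big(\mathbf X+\tfrac a2\mathbf s,\mathbf X-\tfrac a2\mathbf s\big)\le\phi^4(\mathbf X)f^2(s). \tag{B.2}
$$

We next bound the integral from below. Let $J_N$ be the integral of the rescaled density over $\mathbf X$ and $s\le\Lambda$. Add $\beta\,\Theta(\Lambda-s)$ to $v$, with $\beta>0$, and use $\Psi$ as a trial state for the modified Hamiltonian. Eqn. (B.1) gives

$$
\tfrac12\beta\gamma\,\liminf J_N\ge e_{\rm GP}(\beta)-e_{\rm GP}(0).
$$

The scattering length obeys the variational formula $4\pi\bar a=\min\int(|\nabla f|^2+\frac12vf^2)$. At $\beta=0$, it follows that $4\pi\,d\bar a/d\beta=\frac12\int_{s\le\Lambda}f^2$. Similarly, $de_{\rm GP}/d\bar a=4\pi\gamma\int\phi^4$. Dividing by $\beta$ and letting $\beta\to0$, we obtain

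$$
\liminf J_N\ge\int\phi^4\int_{s\le\Lambda}f^2 . \tag{B.3}
$$

By (a), eqn. (B.2) and dominated convergence, the positive part of $\rho_2-\phi^4f^2$ tends to zero in $L^1$. Eqn. (B.3) then forces the negative part to vanish as well. This proves (d).
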